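\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\dist}{dist}
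\DeclareMathOperator{\spr}{spr}
\newcommand{\spl}{{\rm sp}_{\rm l}\,}

\begin{document}

\title[Generalized resolvents and common complements]{Generalized resolvents and common complements of holomorphic families of subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a$ be an element of a Banach algebra. We study when one-sided or generalized inverses of $a-z$ can be chosen so as to satisfy the resolvent identity. Near a compact subset of the regular set this is possible exactly when the kernels and the cokernels of $a-z$ form topologically trivial bundles. We deduce Zem\'anek's conjectured formula for the radius of regularity, in every unital Banach algebra. The topological obstruction never occurs on $\ell^p$, but it does occur on $L^p$, $1<p<\infty$, $p\neq2$. On a whole component of the regular set the choice can be impossible even for a subnormal operator of index $-1$. This answers a question of Apostol and Clancey.

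The proofs use injective resolutions of holomorphic families of subspaces and projections along a fixed complement. As an application we characterize generalized hyperbolic operators on arbitrary complex Banach spaces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Definition of generalized resolvents}

Let $a$ be an element of a complex unital Banach algebra $\cA$, and write $a_z:=a-z$. Outside the spectrum, $z\mapsto a_z^{-1}$ is holomorphic and satisfies the resolvent identity. Suppose now that $a_z$ is only left invertible, that is, $z$ lies outside the left spectrum $\spl a$. Then there are many left inverses. By a theorem of G.R.~Allan \cite{Al} they can be chosen to depend holomorphically on $z\in\C\setminus\spl a$. However, a holomorphic choice need not satisfy the resolvent identity, and it is this identity that produces spectral projections and a functional calculus.

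It is convenient to treat left and right inverses together. We call $g$ a \emph{generalized inverse} of $x$ if $xgx=x$, and a \emph{reflexive} one if in addition $gxg=g$. The \emph{regular set} $\reg a$ consists of the points near which $a_z$ has a holomorphic generalized inverse. It contains all $z$ for which $a_z$ is left or right invertible.

\begin{definition}\label{def:res}
A \emph{generalized resolvent} of $a$ on a set $\Theta\subset\C$ is a function $\Theta\ni z\mapsto r_z\in\cA$ such that $r_z$ is a reflexive generalized inverse of $a_z$ and
\begin{equation}\label{eq:res}
r_z-r_w=(z-w)r_zr_w,\qquad z,w\in\Theta.
\end{equation}
It is a \emph{left resolvent} if $r_za_z=1$, and a \emph{right resolvent} if $a_zr_z=1$.
\end{definition}

Every generalized inverse of a left invertible element is a left inverse. So outside $\spl a$, generalized resolvents and left resolvents are the same thing. One cannot expect (\ref{eq:res}) to link different components of $\reg a$, since the kernels there may have different dimensions. This leaves the following question.

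\begin{problem}\label{prob}
Does $a$ have a generalized resolvent on each component of $\reg a$? Does it at least have one near each compact subset of a component?
\end{problem}

For discs, the second question is tied to a conjecture of J.~Zem\'anek (see \cite{BM1,BM2}). It is the one-sided version of the formula $\dist(0,{\rm sp}\,a)=1/\spr(a^{-1})$, where $\spr$ is the spectral radius.

\begin{conjecture}\label{conj}
If $a$ is left invertible, then
\[
\dist(0,\spl a)=\sup\{1/\spr(b)\ :\ ba=1\}.
\]
\end{conjecture}

In this paper we answer both parts of Problem \ref{prob} and prove Conjecture \ref{conj}.

The method comes from the work of J.~Derezi\'nski and M.~Wrochna \cite{DW} on holomorphic families of operators that have no resolvent. There, a family of subspaces is described by an \emph{injective resolution}, that is, a family of isomorphisms $J_z$ from a fixed space onto these subspaces. The kernel of a fixed surjection $I$ is complementary to $\Ran J_z$ iff $IJ_z$ is invertible, and the corresponding projection is
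\begin{equation}\label{eq:proj}
J_z(IJ_z)^{-1}I.
\end{equation}
In \cite{DW} this is used for $z$ close to a given point. For a generalized resolvent we need a single $I$ that works on a large set. What makes this possible is that our subspaces are eigenspaces, so that $aJ_z=zJ_z$. If $I$ depends polynomially on $z$, we can therefore replace $z$ by $a$ without changing $IJ_z$.

\subsection*{Examples}
The following examples show what can happen.
\begin{enumerate}
\item If $ba=1$, then $b(1-zb)^{-1}$ is a left resolvent for $|z|<1/\spr(b)$. The choice of $b$ matters. For the unilateral shift $S$, the left inverse $S^*$ gives the whole unit disc. The left inverse $S^*+t|e_0\rangle\langle e_0|$, where $e_0$ is a unit vector in $\Ker S^*$, gives a pole at $z=1/t$.
\item Let $\cH$ consist of the functions in the Hardy space $H^2$ for which
\[
\|f\|^2:=\|f\|_{H^2}^2+\sum_{n\geq1}\exp(4^n)\,|f(1-2^{-n})|^2<\infty,
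\]
and let $T$ be the multiplication by the variable. For $|z|<1$ the range of $T-z$ is the hyperplane $\{f(z)=0\}$. A common complement of these hyperplanes would be spanned by a function without zeros. Such a function in $H^2$ satisfies $|f(z)|\geq\exp(-C/(1-|z|))$, so it does not belong to $\cH$. Hence $T$ has no left resolvent on the unit disc.
\item Let $T$ be the multiplication by $\exp(2\pi i\zeta)$ on a space of holomorphic functions in a horizontal strip. The cokernel of $T-\exp(2\pi it)$ is described by the sequence of values at the points $t+n$, $n\in\Z$. When $t$ goes from $0$ to $1$, this sequence is shifted. If the two ends of the strip carry different norms, the shift need not be homotopic to the identity. Then there is no left resolvent even on the unit circle, see Thm.~\ref{thm:Lp}.
\end{enumerate}

\subsection*{Main results and structure of the paper}
Sec.~\ref{sec:alg} is purely algebraic. It reduces the construction of a generalized resolvent to that of common complements for the kernels and for the cokernels.

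The central result is Thm.~\ref{thm:main} in Sec.~\ref{sec:BA}. It says that a generalized resolvent exists near a compact set $K\subset\reg a$ iff the kernels and the cokernels have continuous resolutions on $K$. On a disc this condition is automatic. We obtain Conjecture \ref{conj}, together with its version for generalized inverses, in Thm.~\ref{thm:zem}.

Sec.~\ref{sec:BS} deals with operators on Banach spaces. The second question in Problem \ref{prob} has a positive answer for all operators on $\ell^p$, $1\leq p<\infty$, and on $c_0$ (Cor.~\ref{cor:lp}). It has a negative answer on $L^p(0,1)$ for $1<p<\infty$, $p\neq2$ (Thm.~\ref{thm:Lp}).

In Sec.~\ref{sec:HS} we answer the first question in the negative for Hilbert space operators. Every bounded domain carries a subnormal counterexample of index $-1$. Moreover, singularities can be forced arbitrarily close to all but finitely many points of any prescribed discrete set (Thm.~\ref{thm:global}).

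In Sec.~\ref{sec:dyn} we take for $K$ the unit circle and characterize generalized hyperbolic operators (Thm.~\ref{thm:dyn}).

\subsection*{Bibliographical notes}
The study of holomorphic generalized inverses of $T-z$ goes back to P.~Saphar \cite{Sa}; see \cite{Mu} for a textbook account. For Hilbert space operators, C.~Apostol and K.~Clancey \cite{AC1,AC2} constructed generalized resolvents on the Fredholm domain with a countable exceptional set close to the boundary. They left open whether this set is necessary. See also \cite[Ch.~3]{He}.

The closest earlier results are those of C.~Badea and M.~Mbekhta. They proved Zem\'anek's formula for Fredholm operators on Banach spaces \cite{BM1} and for Fredholm pencils \cite{BM3}. For arbitrary Hilbert space operators they proved the formula and answered the second question in Problem \ref{prob} positively \cite{BM2}. To our knowledge the Banach space and Banach algebra cases, and the first question in Problem \ref{prob}, have remained open.

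We use two results on holomorphic bundles, due to M.A.~Shubin \cite{Sh} and L.~Bungart \cite{Bu}, and the transformation functions of T.~Kato \cite{Ka}. The notion of a holomorphic family of subspaces adopted in \cite{DW} comes from \cite{Sh,GL}. Substituting $a$ for $z$ in a polynomial with noncommuting coefficients is the classical device behind the generalized B\'ezout theorem for matrices. The index used in Thm.~\ref{thm:Lp} is due to A.~Douady \cite{Do}.

\subsection*{Limitations and issues}
We treat $a-z$ with $a$ bounded, and not general pencils $T-zS$. For pencils over a Banach algebra, the analogue of Conjecture \ref{conj} considered in \cite{BM3} is false. Indeed, take the rows $T=(1,w^2)$ and $S=(w,0)$ over the disc algebra in the variable $w$. Then $T-zS$ has the right inverse $(1+zw,z^2)^{\rm t}$ for every $z\in\C$. On the other hand, if $TL=1$, then $SL=w+O(w^3)$, so $\spr(SL)\geq1$ by the Cauchy inequality.

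Our criterion concerns compact sets. Thm.~\ref{thm:global} shows that it does not extend to open sets, and we do not describe all operators that have a generalized resolvent on a given open set.

\subsection*{Applications and outlook}
Generalized hyperbolic operators \cite{BCDMP,CGP} have the shadowing property \cite{BCDMP} and are strongly structurally stable \cite{BeM}. The converse implications have been studied for weighted shifts and composition operators, see \cite{Ba,DDM}. We show that generalized hyperbolicity is equivalent to a spectral condition together with a topological one, and that the spectral condition alone implies both dynamical properties. Hence on $L^p$, $1<p<\infty$, $p\neq2$, even the two properties together do not imply generalized hyperbolicity.

Spectral descriptions of shadowing were obtained recently by M.~Pituk \cite{Pi}, and by D.~Dragi\v{c}evi\'c and M.~Pituk. We claim no priority for the parts of Sec.~\ref{sec:dyn} that concern shadowing alone or Hilbert spaces. The contribution of that section is the criterion valid in every Banach space and the topological obstruction. We do not decide whether shadowing implies structural stability when the eigenspaces are not complemented.

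\section{Algebraic theory}\label{sec:alg}

In this section $\cA$ is any complex unital algebra, $a\in\cA$, and $\Theta$ is any nonempty subset of $\C$.

\subsection{Kernels and frames}

\begin{definition}
The \emph{kernel} and the \emph{cokernel} of $a_z$ are
\[
\cN_z:=\{y\in\cA\ :\ a_zy=0\},\qquad \cN'_z:=\{y\in\cA\ :\ ya_z=0\}.
\]
\end{definition}

Reversing the order of multiplication in $\cA$ exchanges the two notions. We formulate definitions and results for kernels, and apply them to cokernels in this way.

If $g$ is a generalized inverse of $a_z$, then $1-ga_z$ is an idempotent and
\begin{equation}\label{eq:ker}
\cN_z=(1-ga_z)\cA.
\end{equation}
For an idempotent $e$, let $G_e$ be the group of invertible elements of the algebra $e\cA e$, whose unit is $e$. For $e=0$ this is the trivial group.

\begin{definition}
An element $j\in\cA e$ is an \emph{$e$-frame at $z$} if $j\cA=\cN_z$ and $ij=e$ for some $i\in e\cA$. Any such $i$ is called a \emph{left inverse} of $j$.
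\end{definition}

\begin{lemma}\label{lem:frames}
Let $j$ be an $e$-frame at $z$ with a left inverse $i$. Then $jiy=y$ for all $y\in\cN_z$. The $e$-frames at $z$ are exactly the elements $j'=jc$ with $c\in G_e$, and then $c=ij'$.
\end{lemma}

\begin{proof}
The first claim follows from $jij=j$. If $c\in G_e$, then $jc$ is an $e$-frame with the left inverse $c^{-1}i$.

Conversely, let $j'$ be an $e$-frame with a left inverse $i'$. By the first claim, $j'=j(ij')$ and $j=j'(i'j)$. Multiplying by $i'$ and $i$ respectively, we get $(i'j)(ij')=e=(ij')(i'j)$.
\end{proof}

The next observation removes the dependence on $z$.

\begin{lemma}\label{lem:subst}
Let $F(z)=\sum_{k=0}^m z^kf_k$ with $f_k\in e\cA$, and put $f:=\sum_{k=0}^m f_ka^k\in e\cA$. Then
\[
fy=F(z)y,\qquad z\in\C,\quad y\in\cN_z.
\]
\end{lemma}

\begin{proof}
For $y\in\cN_z$ we have $a^ky=z^ky$.
\end{proof}

\subsection{Common complements}

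\begin{definition}
The kernels \emph{have a common complement} on $\Theta$ if there are elements $p_z\in\cA$ with
\begin{equation}\label{eq:cc}
p_z\cA=\cN_z,\qquad p_zp_w=p_z,\qquad z,w\in\Theta.
\end{equation}
\end{definition}

For operators, (\ref{eq:cc}) says that the $p_z$ are projections onto the null spaces of $a_z$ along one fixed subspace. Here is the version of (\ref{eq:proj}) that we need.

\begin{proposition}\label{prop:formula}
Let $j_z$ be an $e$-frame at $z$ for each $z\in\Theta$. Suppose that $f\in e\cA$ and $fj_z\in G_e$ for all $z\in\Theta$. Then
\[
p_z:=j_z(fj_z)^{-1}f
\]
satisfies (\ref{eq:cc}).
\end{proposition}

\begin{proof}
We have $p_z\in j_z\cA$ and $p_zj_z=j_z$, so $p_z\cA=\cN_z$. Moreover $fp_w=f$, which gives $p_zp_w=p_z$.
\end{proof}

The following relation between resolvents and fixed complements is well known for operators, cf.~\cite{AC2,BM1}.

\begin{proposition}\label{prop:alg}
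Suppose that $a_z$ has a generalized inverse for each $z\in\Theta$. Then $a$ has a generalized resolvent on $\Theta$ iff both the kernels and the cokernels have a common complement on $\Theta$. If $r_z$ is a generalized resolvent, then $p_z=1-r_za_z$ satisfies (\ref{eq:cc}).
\end{proposition}

\begin{proof}
$\Rightarrow$: Put $p_z=1-r_za_z$. Then $p_z\cA=\cN_z$ by (\ref{eq:ker}), and $p_zr_z=0$ by reflexivity. By (\ref{eq:res}), $r_w\in r_z\cA$. Hence $p_zr_w=0$ and $p_zp_w=p_z$. The elements $r_z$ commute by (\ref{eq:res}), so the same argument applies to the cokernels.

$\Leftarrow$: Let $g_z$ be generalized inverses, let $p_z$ satisfy (\ref{eq:cc}), and let $q_z$ satisfy $\cA q_z=\cN'_z$, $q_zq_w=q_w$. Put
\[
r_z:=(1-p_z)g_z(1-q_z).
\]
Since $1-g_za_z\in\cN_z$, we have $(1-p_z)(1-g_za_z)=0$. Together with $q_za_z=0$, this gives $r_za_z=1-p_z$. Symmetrically, $a_zr_z=1-q_z$. Thus $r_z$ is a reflexive generalized inverse of $a_z$. Next, $p_z(1-p_w)=0$ and $(1-q_z)q_w=0$, so $p_zr_w=r_zq_w=0$. Therefore
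\[
(z-w)r_zr_w=r_z(a_w-a_z)r_w=r_z(1-q_w)-(1-p_z)r_w=r_z-r_w.\qedhere
\]
\end{proof}

\section{Banach algebra theory}\label{sec:BA}

From now on $\cA$ is a complex unital Banach algebra and $a\in\cA$.

\subsection{The regular set}

We quote the following result.

\begin{theorem}[Shubin \cite{Sh}, see also \cite{LR}]\label{thm:shubin}
Let $\Theta\subset\C$ be open, and let $\Theta\ni z\mapsto S_z$ be a holomorphic function with values in bounded operators on a Banach space. If $S_z$ has a holomorphic generalized inverse near each point of $\Theta$, then it has one on all of $\Theta$.
\end{theorem}

\begin{corollary}\label{cor:g}
$a_z$ has a holomorphic generalized inverse $g_z$ on $\reg a$.
\end{corollary}

\begin{proof}
Consider the operator $S_zx:=a_zxa_z$ on $\cA$. A local holomorphic generalized inverse $g_z$ of $a_z$ gives the local holomorphic generalized inverse $x\mapsto g_zxg_z$ of $S_z$. Let $R_z$ be a global one. Since $a_z\in\Ran S_z$, we have $S_z(R_za_z)=a_z$. So we can take $g_z:=R_za_z$.
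\end{proof}

We fix such a function $g_z$ and set
\[
\pi_z:=1-g_za_z,\qquad \pi'_z:=1-a_zg_z.
\]
These are holomorphic idempotents, and $\cN_z=\pi_z\cA$. For $z\in\reg a$, the element $a_z$ is left invertible iff $\pi_z=0$. Nonzero idempotents have norm at least $1$, so this condition is open and closed in $\reg a$. Hence
\begin{equation}\label{eq:comp}
\text{each component of }\C\setminus\spl a\text{ is a component of }\reg a.
\end{equation}

\subsection{Resolutions}

\begin{definition}
Let $\Theta\subset\reg a$. A \emph{resolution of the kernels} on $\Theta$ is a function $\Theta\ni z\mapsto j_z$ such that $j_z$ is an $e$-frame at $z$, for some idempotent $e$ independent of $z$.
\end{definition}

Thus a continuous resolution is a topological trivialization of the bundle of kernels.

\begin{proposition}\label{prop:kato}
Let $\Theta\subset\reg a$ be a simply connected domain, and let $j$ be an $e$-frame at $z_0\in\Theta$, for instance $j=e=\pi_{z_0}$. Then there is a holomorphic resolution $j_z$ on $\Theta$ with $j_{z_0}=j$. It has a holomorphic left inverse.
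\end{proposition}

\begin{proof}
We follow \cite[Ch.~II, \S4.2]{Ka}. Let $Q_z:=[\partial_z\pi_z,\pi_z]$. Differentiating $\pi_z^2=\pi_z$ we find $[Q_z,\pi_z]=\partial_z\pi_z$. The equation
\[
\partial_zu_z=Q_zu_z,\qquad u_{z_0}=1,
\]
has a holomorphic invertible solution on $\Theta$, and $\partial_z(u_z^{-1}\pi_zu_z)=0$. Hence $\cN_z=u_z\cN_{z_0}$. If $ij=e$, then $j_z:=u_zj$ is an $e$-frame at $z$ with the left inverse $iu_z^{-1}$.
\end{proof}

On other domains we use the Oka principle in the following form.

\begin{theorem}[Bungart \cite{Bu}, see also {\cite[Ch.~5]{GL}}]\label{thm:bungart}
Let $G$ be the group of invertible elements of a complex unital Banach algebra. Let $\Theta_\nu$ be open subsets of $\C$, and let $c_\nu:\Theta_\nu\to G$ be continuous functions such that $c_\nu c_\mu^{-1}$ is holomorphic on $\Theta_\nu\cap\Theta_\mu$. Then there are holomorphic $h_\nu:\Theta_\nu\to G$ with $h_\nu h_\mu^{-1}=c_\nu c_\mu^{-1}$ on $\Theta_\nu\cap\Theta_\mu$.
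\end{theorem}

\begin{proposition}\label{prop:oka}
\begin{enumerate}
\item A continuous resolution on a compact set $K\subset\reg a$ extends to a continuous resolution on a neighbourhood of $K$.
\item If the kernels have a continuous resolution on an open set $\Theta\subset\reg a$, then they have a holomorphic one on $\Theta$.
\item Let $\Theta$ be a component of $\reg a$, let $z_0\in\Theta$ and $e=\pi_{z_0}$. If $G_e$ is connected, then the kernels have a holomorphic resolution on $\Theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): Extend $j_z$ to a continuous $\cA$-valued function on $\reg a$ by the Dugundji theorem, and replace it by $\pi_zj_ze$. This does not change it on $K$. Near $z_0\in K$, Prop.~\ref{prop:kato} gives holomorphic $e$-frames $k_z$ with holomorphic left inverses $i_z$, such that $k_{z_0}=j_{z_0}$. By Lemma \ref{lem:frames}, $j_z=k_z(i_zj_z)$. The element $i_zj_z\in e\cA e$ equals $e$ at $z_0$, so it belongs to $G_e$ near $z_0$. Hence $j_z$ is an $e$-frame there.

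(2): Let $j$ be a continuous resolution by $e$-frames. We omit $z$ from the notation. Cover $\Theta$ by discs $\Theta_\nu\subset\Theta$ carrying holomorphic $e$-frames $k_\nu$ with holomorphic left inverses $i_\nu$. Then $j=k_\nu c_\nu$, where $c_\nu=i_\nu j$ is continuous with values in $G_e$. On overlaps, $c_\nu c_\mu^{-1}=i_\nu k_\mu$ is holomorphic. Take $h_\nu$ from Thm.~\ref{thm:bungart}. Then
\[
k_\mu h_\mu=k_\nu c_\nu c_\mu^{-1}h_\mu=k_\nu h_\nu,
\]
so these functions glue to a holomorphic resolution.

(3): By Prop.~\ref{prop:kato} applied to discs, the set of points of $\Theta$ at which an $e$-frame exists is open and closed. So it is all of $\Theta$. By Lemma \ref{lem:frames}, the $e$-frames form a locally trivial principal $G_e$-bundle over $\Theta$. A plane domain is homotopy equivalent to a graph, and $G_e$ is path connected. Hence this bundle has a continuous section, and (2) applies.
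\end{proof}

\subsection{Existence of generalized resolvents}

\begin{proposition}\label{prop:key}
Let $j_z$ be a holomorphic resolution by $e$-frames on an open set $\Theta\subset\reg a$, and let $K\subset\Theta$ be compact. Then there is $f\in e\cA$ such that $fj_z\in G_e$ for all $z$ in a neighbourhood of $K$.
\end{proposition}

\begin{proof}
Step 1. We show that $j_z$ has a holomorphic left inverse on $\Theta$. For a given $z$, take any left inverse $i$ of $j_z$ and put $i_z:=i\pi_z$. This is again a left inverse of $j_z$. It does not depend on the choice of $i$, because $\pi_z\in j_z\cA$. Near a point $z_0$ we may choose $i=(i_{z_0}j_z)^{-1}i_{z_0}$, so $i_z$ is holomorphic.

Step 2. Represent $i_z$, $z\in K$, by the Cauchy integral over a cycle in $\Theta\setminus K$. The Riemann sums converge uniformly on $K$. Hence there are $\zeta_1,\dots,\zeta_m\in\C\setminus K$ and $c_1,\dots,c_m\in e\cA$ such that
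\begin{equation}\label{eq:runge}
\Big\|\sum_{l=1}^m\frac{c_l}{\zeta_l-z}\,j_z-e\Big\|<1,\qquad z\in K.
\end{equation}
Put
\[
d(z):=\prod_{l=1}^m(\zeta_l-z),\qquad F(z):=d(z)\sum_{l=1}^m\frac{c_l}{\zeta_l-z}.
\]
Then $F$ is a polynomial with coefficients in $e\cA$, and the scalar function $d$ has no zeros in $K$. By (\ref{eq:runge}) and the Neumann series in $e\cA e$, we have $F(z)j_z\in G_e$ for $z\in K$.

Step 3. Lemma \ref{lem:subst} gives $f\in e\cA$ with $fj_z=F(z)j_z$ for all $z\in\Theta$. Since $G_e$ is open in $e\cA e$, this element belongs to $G_e$ in a neighbourhood of $K$.
\end{proof}

Note that the points $\zeta_l$ may lie in the spectrum of $a$. Only the numerator $F$ is evaluated at $a$, so no condition on the holes of $K$ is needed.

\begin{theorem}[Existence of generalized resolvents]\label{thm:main}
Let $K\subset\reg a$ be compact and nonempty. The following are equivalent:
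\begin{enumerate}
\item $a$ has a generalized resolvent on a neighbourhood of $K$;
\item $a$ has a generalized resolvent on $K$;
\item the kernels and the cokernels have continuous resolutions on $K$.
\end{enumerate}
These conditions hold in each of the following cases:
\begin{enumerate}
\item[(a)] $K$ is contained in a simply connected domain $\Theta\subset\reg a$;
\item[(b)] $K$ is contained in a component $\Theta$ of $\reg a$, and the groups $G_{\pi_{z_0}}$, $G_{\pi'_{z_0}}$ are connected for some $z_0\in\Theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) is obvious.

(2)$\Rightarrow$(3): By (\ref{eq:res}), for $z$ close to $w$ we have
\begin{equation}\label{eq:local}
r_z=r_w\big(1-(z-w)r_w\big)^{-1}.
\end{equation}
So $p_z=1-r_za_z$ is continuous. It satisfies (\ref{eq:cc}) by Prop.~\ref{prop:alg}. Fix $w\in K$ and put $e:=p_w$. Then $p_z=p_ze$ and $ep_z=e$, so $p_z$ is an $e$-frame at $z$. The cokernels are treated in the same way.

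(3)$\Rightarrow$(1): By Prop.~\ref{prop:oka} (1) and (2), the kernels have a holomorphic resolution near $K$. By Props.~\ref{prop:key} and \ref{prop:formula}, they have a common complement near $K$. The same holds for the cokernels. It remains to apply Prop.~\ref{prop:alg}.

In the cases (a) and (b), holomorphic resolutions on $\Theta$ are provided by Prop.~\ref{prop:kato} and Prop.~\ref{prop:oka} (3), respectively.
\end{proof}

\subsection{The radius of regularity}

The next lemma gives the easy inequality in Zem\'anek's formula. It is essentially known, cf.~\cite{Sa,Mu}. For left inverses it is Example (1) of the introduction.

\begin{lemma}\label{lem:easy}
Let $0\in\reg a$ and $aba=a$. Then the disc $\{|z|<1/\spr(b)\}$ is contained in $\reg a$.
\end{lemma}

\begin{proof}
On this disc put $b_z:=(1-zb)^{-1}b$. With the idempotent $p:=1-ba$ we have
\[
1-b_za_z=(1-zb)^{-1}p.
\]
We have to show that the holomorphic function
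\[
x_z:=a_z-a_zb_za_z=a_z(1-zb)^{-1}p
\]
vanishes. We have $x_z=x_zp$, and $x_z\pi_z=0$ for small $z$. Hence $x_z\,p\pi_zp=0$ for small $z$. Since $p\in\cN_0$, we have $p\pi_0p=p$, so $p\pi_zp\in G_p$ for small $z$. Thus $x_z=0$ near $0$, and therefore on the whole disc.
\end{proof}

\begin{theorem}[Zem\'anek's formula]\label{thm:zem}
If $0\in\reg a$, then
\[
\dist(0,\C\setminus\reg a)=\sup\{1/\spr(b)\ :\ aba=a\}.
\]
The supremum does not change if we also require $bab=b$. In particular, if $a$ is left invertible, then
\[
\dist(0,\spl a)=\sup\{1/\spr(b)\ :\ ba=1\},
\]
and the analogous formula holds for right inverses.
\end{theorem}

\begin{proof}
The inequality $\geq$ is Lemma \ref{lem:easy}. Let $0<\rho<\dist(0,\C\setminus\reg a)$. By Thm.~\ref{thm:main} (a), there is a generalized resolvent $r_z$ on $\{|z|\leq\rho\}$. Put $b:=r_0$. This is a reflexive generalized inverse of $a$, and (\ref{eq:res}) gives
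\[
(1-zb)(1+zr_z)=(1+zr_z)(1-zb)=1,\qquad |z|\leq\rho.
\]
Hence $\spr(b)\leq1/\rho$. This proves the first formula. The second one follows from the first and (\ref{eq:comp}).
\end{proof}

\section{Banach space theory}\label{sec:BS}

In this section $\cA=\cB(\cX)$ is the algebra of bounded operators on a complex Banach space $\cX$, and $T\in\cB(\cX)$.

\subsection{Cases without obstruction}

Let us translate the above notions. For $z\in\reg T$, the spaces $\Ker(T-z)$ and $\Ran(T-z)$ are complemented. An $e$-frame at $z$ amounts to an isomorphism of $\Ran e$ onto $\Ker(T-z)$, and $G_e$ is the group of invertible operators on $\Ran e$.

So a continuous resolution of the kernels amounts to a norm continuous family of isomorphisms from a fixed Banach space onto $\Ker(T-z)$. This is a continuous injective resolution in the sense of \cite{DW}. For the cokernels we get a norm continuous family of surjections from $\cX$ onto a fixed Banach space, with null spaces $\Ran(T-z)$.

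\begin{corollary}\label{cor:lp}
Let $\cX$ be $\ell^p$ with $1\leq p<\infty$, or $c_0$, or a Hilbert space. Then $T$ has a generalized resolvent near every compact subset of a component of $\reg T$.
\end{corollary}

\begin{proof}
By Pe\l czy\'nski's theorem \cite[Thm.~2.a.3]{LT}, a complemented subspace of $\ell^p$ or $c_0$ is finite dimensional or isomorphic to the whole space. The groups of invertible operators on $\ell^p$, on $c_0$ and on complex Hilbert spaces are connected, see \cite{Mi}. So Thm.~\ref{thm:main} (b) applies.
\end{proof}

The Hilbert space case is the result of \cite{BM2}. We also recover, in any Banach space, a statement of the type proved in \cite{AC2}.

\begin{corollary}\label{cor:fred}
Let $\Theta$ be a component of $\reg T$ on which $T-z$ is Fredholm, and let $K\subset\Theta$ be compact and nonempty. Then $T$ has a generalized resolvent on $\Theta\setminus Z$, where $Z$ is disjoint from $K$ and has no accumulation point in $\Theta$.
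\end{corollary}

\begin{proof}
By Prop.~\ref{prop:oka} (3), the kernels have a holomorphic resolution $j_z$ on all of $\Theta$. Take $f$ from Prop.~\ref{prop:key}. Then $fj_z$ is a holomorphic square matrix whose determinant has no zeros in $K$. Do the same for the cokernels, and let $Z$ be the set of zeros of the two determinants. Now apply Props.~\ref{prop:formula} and \ref{prop:alg}.
\end{proof}

\subsection{A counterexample on $L^p$}

Suppose that $L_z$ is a left resolvent of $T$ on a nonempty set $\Theta$. By (\ref{eq:res}), the space $\cZ:=\Ker L_z$ does not depend on $z$. Since $L_z(T-z)=1$, we have
\begin{equation}\label{eq:split}
\cX=\cZ\oplus\Ran(T-z),\qquad z\in\Theta.
\end{equation}
Both of our counterexamples rule out such a space $\cZ$. We denote the unit circle by $\T$.

\begin{theorem}\label{thm:Lp}
Let $1<p<\infty$, $p\neq2$. There is an invertible operator $T$ on $L^p(0,1)$ such that $T-z$ is left invertible for all $z\in\T$, but $T$ has no left resolvent on $\T$.
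\end{theorem}

\begin{proof}
Step 1. Consider the sequence space
\[
\cE:=\ell^p(\{n<0\})\oplus\ell^2(\{n\geq0\})
\]
with the sum norm, and the shift $(\Sigma c)_n:=c_{n+1}$. The operator $\Sigma^k$ moves only $|k|$ coordinates from one summand to the other, so $\|\Sigma^k\|\leq1+|k|$ for $k\in\Z$. Hence any matrix whose entries are bounded by an exponentially decaying function of $|m-n|$ defines a bounded operator on $\cE$.

We recall from \cite{Do} why $\Sigma$ cannot be joined to $1$ by a path of invertible operators. By Pitt's theorem \cite[Prop.~2.c.3]{LT}, every bounded operator from $\ell^r$ to $\ell^s$ with $1\leq s<r<\infty$ is compact. So taking the $\ell^2$ corner of an operator on $\cE$ is multiplicative modulo compact operators. The corner of an invertible operator is therefore Fredholm, and its index is constant along paths of invertible operators. This index is $0$ for the identity and $1$ for $\Sigma$.

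Step 2. Let $\Omega:=\{|{\rm Im}\,\zeta|<1\}$ and $\Omega_n:=\{\zeta\in\Omega:\ n<{\rm Re}\,\zeta<n+1\}$. Let $\cY$ be the Banach space of functions $F$ on $\Omega$ such that
\[
\big(\|F\|_{L^2(\Omega_n)}\big)_{n\in\Z}\in\cE.
\]
Let $\cX_0\subset\cY$ be the closed subspace of holomorphic functions. We claim that $\cX_0$ is isomorphic to a complemented subspace of $L^p(0,1)$.

The Bergman projection $\Pi$ on $L^2(\Omega)$ has the kernel
\[
\frac{\pi}{16}\cosh^{-2}\Big(\frac{\pi(\zeta-\bar\omega)}{4}\Big).
\]
So its block from $L^2(\Omega_n)$ to $L^2(\Omega_m)$ has norm at most $C\exp(-\pi|m-n|/2)$. (For $|m-n|\leq1$ use $\|\Pi\|=1$.) By Step 1, these blocks define a bounded operator on $\cY$, which agrees with $\Pi$ on $\cY\cap L^2(\Omega)$. Its range lies in $\cX_0$, since functions with bounded support are dense in $\cY$. It fixes each $F\in\cX_0$, because $\exp(-\epsilon\zeta^2)F\in L^2(\Omega)$ and these functions converge to $F$ in $\cY$ as $\epsilon\to0$. Thus $\cX_0$ is complemented in $\cY\simeq\ell^p(\ell^2)\oplus\ell^2$.

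Now $\ell^2$ is isomorphic to a complemented subspace of $L^p$, and $\ell^p(L^p)\simeq L^p$. This proves the claim. We write $L^p(0,1)\simeq\cX:=\cX_0\oplus\cX_1$.

Step 3. Let $T$ act on $\cX_0$ as the multiplication by $\exp(2\pi i\zeta)$, and on $\cX_1$ as the multiplication by $2$. It is invertible. For $t\in[0,1]$ define $R_t:\cX\to\cE$ by
\[
R_t(F,x):=\big(F(t+n)\big)_{n\in\Z}.
\]
The Cauchy estimates give
\begin{equation}\label{eq:cauchy}
|F(\zeta)|+|F'(\zeta)|\leq C\sum_{|m-n|\leq1}\|F\|_{L^2(\Omega_m)},\qquad |\zeta-t-n|\leq\tfrac14.
\end{equation}
So $R_t$ is bounded and norm continuous in $t$. Moreover, $R_1=\Sigma R_0$. By Step 1, $R_t$ has the bounded right inverse
\[
c\mapsto\Big(\sum_nc_n\,\phi(\,\cdot-t-n),\ 0\Big),\qquad \phi(\zeta):=\exp(-\zeta^2)\frac{\sin\pi\zeta}{\pi\zeta}.
\]
Hence $\Ker R_t$ is complemented.

Let $z=\exp(2\pi it)$. The function $\exp(2\pi i\zeta)-z$ has simple zeros at $t+\Z$. It is bounded away from zero on $\Omega$ outside the discs of radius $\frac14$ around these points. If $F\in\cX_0$ vanishes on $t+\Z$, then $F/(\exp(2\pi i\zeta)-z)$ belongs to $\cX_0$: inside the discs use the maximum principle and (\ref{eq:cauchy}). Therefore $T-z$ is injective and
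\[
\Ran(T-z)=\Ker R_t.
\]
In particular, $T-z$ is left invertible.

Step 4. Suppose that $T$ has a left resolvent on $\T$. By (\ref{eq:split}), each $R_t$ restricts to an isomorphism of $\cZ$ onto $\cE$. Then
\[
[0,1]\ni t\mapsto R_t\big(R_0|_{\cZ}\big)^{-1}
\]
is a path of invertible operators from $1$ to $\Sigma$. This contradicts Step 1.
\end{proof}

\section{Hilbert space theory}\label{sec:HS}

On a Hilbert space there is no obstruction on compact sets. We now show that the exceptional set in Cor.~\ref{cor:fred} nevertheless cannot be removed. Recall that an operator is \emph{subnormal} if it is the restriction of a bounded normal operator to a closed invariant subspace.

\begin{theorem}[Nonexistence of global left resolvents]\label{thm:global}
Let $\Theta\subset\C$ be a bounded domain. Let $z_1,z_2,\dots\in\Theta$ be distinct points with no accumulation point in $\Theta$, and let $D_n\subset\Theta$ be any open discs centered at $z_n$. Then there is a subnormal operator $T$ on a separable Hilbert space with the following properties.
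\begin{enumerate}
\item $\Theta$ is a component of $\C\setminus\spl T$, and $\Ran(T-z)$ has codimension one for all $z\in\Theta$.
\item If $T$ has a left resolvent on a set $\Theta'\subset\Theta$, then $\Theta'$ contains only finitely many of the discs $D_n$.
\end{enumerate}
In particular, $\Theta$ is a component of $\reg T$ on which $T$ has no generalized resolvent.
\end{theorem}

\begin{proof}
Step 1. By the Weierstrass theorem, there is a holomorphic function $h$ on $\Theta$ with simple zeros at the points $z_n$ and no other zeros. Let $\mu_0$ be the area measure on $\Theta$ multiplied by $(1+|h|^2)^{-1}$. Since $\Theta$ is bounded, $h\in L^2(\mu_0)$. For holomorphic functions, the norm of $L^2(\mu_0)$ controls the supremum over each compact subset of $\Theta$.

Fix a closed disc $B\subset\Theta$ of positive radius. Let $\cF_n$ be the set of holomorphic functions $f$ on $\Theta$ such that
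\[
\|f\|_{L^2(\mu_0)}\leq1,\qquad \max_B|f|\geq\frac1n,\qquad f\text{ has no zeros in }D_n.
\]
This set is compact for locally uniform convergence. Indeed, it is relatively compact by Montel's theorem, and the first two conditions pass to limits. A limit is thus not identically zero, so it satisfies the third condition by Hurwitz's theorem. Consequently, there are $\epsilon_n>0$ with
\begin{equation}\label{eq:eps}
|f(z_n)|\geq\epsilon_n,\qquad f\in\cF_n.
\end{equation}

Step 2. Put
\[
\mu:=\mu_0+\sum_n\epsilon_n^{-2}\delta_{z_n}.
\]
This measure is finite on compact subsets of $\Theta$. Let $\cH_0$ be the closed subspace of $L^2(\mu)$ consisting of functions holomorphic on $\Theta$. Let $T_0$ be the multiplication by the variable $\zeta$ on $\cH_0$. It is subnormal.

Let $z\in\Theta$. If $f\in\cH_0$ and $f(z)=0$, then $f/(\zeta-z)$ is bounded near $z$ and is dominated by a multiple of $|f|$ elsewhere. So it belongs to $\cH_0$. Thus $T_0-z$ is injective and
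\[
\Ran(T_0-z)=\{f\in\cH_0\ :\ f(z)=0\}.
\]
The evaluation at $z$ is a continuous functional on $\cH_0$. It is nonzero, because $\cH_0$ contains $h$ and all the functions $h/(\zeta-z_n)$. Hence the range is closed and has codimension one.

Let $N$ be a normal operator on a separable Hilbert space with spectrum $\partial\Theta$. Then $T:=T_0\oplus N$ is subnormal and satisfies (1).

Step 3. We show that every nonzero $f\in\cH_0$ has a zero in $D_n$ for all large $n$. We may assume that $\|f\|_{L^2(\mu)}=\frac12$. Then $|f(z_n)|\leq\epsilon_n/2$, so $f\notin\cF_n$ by (\ref{eq:eps}). For large $n$, the function $f$ satisfies the first two conditions defining $\cF_n$. So it violates the third.

Finally, suppose that $T$ has a left resolvent on a nonempty set $\Theta'\subset\Theta$. The space $\cZ$ in (\ref{eq:split}) is spanned by a single vector $(f,x)$, and $f(z)\neq0$ for all $z\in\Theta'$. This proves (2). The last assertion follows from (1), (2) and (\ref{eq:comp}).
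\end{proof}

\begin{corollary}
The supremum in Thm.~\ref{thm:zem} need not be attained, even for a subnormal operator of index $-1$.
\end{corollary}

\begin{proof}
Take for $\Theta$ the unit disc. Then $\dist(0,\spl T)=1$. A left inverse $L$ of $T$ with $\spr(L)\leq1$ would give the left resolvent $L(1-zL)^{-1}$ on $\Theta$.
\end{proof}

\section{Generalized hyperbolic operators}\label{sec:dyn}

In this section $T$ is a bounded invertible operator on a complex Banach space $\cX\neq\{0\}$.

\subsection{Right resolvents on the circle}

\begin{definition}
$T$ is \emph{generalized hyperbolic} if $\cX=\cX_{\rm s}\oplus\cX_{\rm u}$, where $\cX_{\rm s}$, $\cX_{\rm u}$ are closed subspaces with
\[
T\cX_{\rm s}\subset\cX_{\rm s},\quad T^{-1}\cX_{\rm u}\subset\cX_{\rm u},\quad \spr(T|_{\cX_{\rm s}})<1,\quad \spr(T^{-1}|_{\cX_{\rm u}})<1.
\]
\end{definition}

Suppose that $T-z$ has a holomorphic right inverse near $\T$, with the Laurent series $\sum_{k\in\Z}z^kC_k$. Then $\|C_k\|$ decays exponentially as $|k|\to\infty$, and
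\begin{equation}\label{eq:laurent}
TC_k-C_{k-1}=\delta_{k0}.
\end{equation}
The projection constructed in the next proof is the generalized spectral projection of \cite{AC1}.

\begin{proposition}\label{prop:gh}
$T$ is generalized hyperbolic iff it has a right resolvent on a neighbourhood of $\T$.
\end{proposition}

\begin{proof}
$\Rightarrow$: For $z$ near $\T$, the operator $T-z$ maps $\cX_{\rm s}$ bijectively onto $\cX_{\rm s}$. Since $(T-z)T^{-1}=1-zT^{-1}$, it also maps $T^{-1}\cX_{\rm u}$ bijectively onto $\cX_{\rm u}$. Let $R_z$ be the inverse of the restriction of $T-z$ to the closed subspace $\cX_{\rm s}\oplus T^{-1}\cX_{\rm u}$. It is a right inverse of $T-z$, and $R_z(T-z)R_w=R_w$. Hence
\[
R_z-R_w=R_z(T-w)R_w-R_z(T-z)R_w=(z-w)R_zR_w.
\]

$\Leftarrow$: A right resolvent is holomorphic by (\ref{eq:local}). Insert its Laurent series into (\ref{eq:res}), divide by $z-w$ and compare coefficients. We get
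\[
C_mC_n=\begin{cases}C_{m+n+1},& m,n\geq0,\\ -C_{m+n+1},& m,n<0,\\ 0&\text{otherwise.}\end{cases}
\]
Thus $P:=-C_{-1}$ is a projection, $PC_n=C_n$ for $n<0$, and $PC_n=0$ for $n\geq0$. By (\ref{eq:laurent}),
\[
T^kP=-C_{-1-k},\qquad T^{-k-1}(1-P)=C_k,\qquad k\geq0.
\]
So $\cX_{\rm s}:=\Ran P$ and $\cX_{\rm u}:=\Ker P$ have the required properties.
\end{proof}

\subsection{Shadowing and structural stability}

\begin{definition}
\begin{enumerate}
\item $T$ has the \emph{shadowing property} if for each $\gamma>0$ there is $\epsilon>0$ such that the following holds. Whenever $\|x_{n+1}-Tx_n\|\leq\epsilon$ for all $n\in\Z$, there is $x\in\cX$ with $\|x_n-T^nx\|\leq\gamma$ for all $n\in\Z$.
\item $T$ is \emph{strongly structurally stable} if for each $\gamma>0$ there is $\epsilon>0$ such that the following holds. Whenever $\varphi:\cX\to\cX$ has supremum norm and Lipschitz constant at most $\epsilon$, there is a homeomorphism $h$ of $\cX$ with $h\circ T=(T+\varphi)\circ h$ and $\sup_x\|h(x)-x\|\leq\gamma$.
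\end{enumerate}
\end{definition}

The first part of the next proposition adapts the argument of \cite{Pu,BeM}. The point is that it needs a holomorphic right inverse, but not the resolvent identity.

\begin{proposition}\label{prop:stab}
\begin{enumerate}
\item If $T-z$ is right invertible for all $z\in\T$, then $T$ has the shadowing property and is strongly structurally stable.
\item If $T$ has one of these two properties, then $T-z$ is surjective for all $z\in\T$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): By Cor.~\ref{cor:g} there is a holomorphic right inverse near $\T$. On bounded sequences in $\cX$ define
\[
(Gy)_n:=-\sum_{k\in\Z}C_ky_{n+k}.
\]
This operator commutes with the shift and has norm at most $M:=\sum_k\|C_k\|$. By (\ref{eq:laurent}),
\[
(Gy)_{n+1}-T(Gy)_n=y_n.
\]
If $y_n=x_{n+1}-Tx_n$ is bounded, then $x-Gy$ is an orbit of $T$. This gives the shadowing property.

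Now let $\epsilon M\leq\min(\gamma,\frac12)$ and $\epsilon\|T^{-1}\|<1$, and let $\varphi$ be as in the definition. Then $S:=T+\varphi$ is a homeomorphism. We apply $\varphi$ to sequences termwise. If $x$ is a two-sided orbit of $T$, the contraction principle gives a unique bounded sequence $u$ with
\[
u=G\varphi(x+u),
\]
and $x+u$ is an orbit of $S$. Conversely, if $y$ is a two-sided orbit of $S$, then $y-G\varphi(y)$ is an orbit of $T$. These two maps between orbits are inverse to each other and commute with the shift.

Hence $h(x_0):=x_0+u_0$ is a bijection with $h\circ T=S\circ h$ and $\|h(x_0)-x_0\|\leq\gamma$. Each coordinate of each Picard iterate for $u$, started at $0$, is continuous in $x_0$. The iterates converge uniformly in $x_0$, so $h$ is continuous. Its inverse
\[
h^{-1}(y_0)=y_0+\sum_kC_k\varphi(S^ky_0)
\]
is given by a uniformly convergent series, so it is continuous too.

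(2): Fix $z\in\T$, and take the $\epsilon$ that corresponds to $\gamma=1$. We claim that for every $y$ with $\|y\|=\epsilon$ and every $N\geq1$ there are vectors $u_0,\dots,u_N$ of norm at most $1$ such that
\begin{equation}\label{eq:chain}
u_{n+1}=Tu_n+z^ny,\qquad 0\leq n<N.
\end{equation}
Consider a sequence with $x_{n+1}=Tx_n+z^ny$ for $n\in\Z$. It suffices to find $x$ with $\|x_n-T^nx\|\leq1$ for $0\leq n\leq N$, and to put $u_n:=x_n-T^nx$. Under the shadowing property this is immediate.

Assume strong structural stability. Then $T^k\neq1$ for all $k\geq1$. Otherwise $(T+\varphi)^k$ would be the identity for $\varphi(x)=-\delta(1-\|x\|)_+Tx$ and small $\delta>0$, although its derivative at $0$ is $(1-\delta)^k$. A finite union of proper subspaces is not all of $\cX$, so there is $v$ such that $v,Tv,\dots,T^Nv$ are distinct. Take $x_0=tv$ with $t$ so large that $x_0,\dots,x_N$ have mutual distances at least $2$. Then
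\[
\varphi(x):=\sum_{n=0}^{N-1}\big(1-\|x-x_n\|\big)_+\,z^ny
\]
has supremum norm and Lipschitz constant at most $\epsilon$, and $(T+\varphi)(x_n)=x_{n+1}$ for $0\leq n<N$. For $x:=h^{-1}(x_0)$ we get $x_n=h(T^nx)$, $0\leq n\leq N$. This proves the claim.

Put $w:=N^{-1}\sum_{n=0}^{N-1}z^{-n}u_n$. Then $\|w\|\leq1$, and (\ref{eq:chain}) gives
\[
(z-T)w-y=N^{-1}\big(zu_0-z^{1-N}u_N\big).
\]
Take $N\geq4/\epsilon$. By homogeneity, for every $y\in\cX$ there is $w$ with $\|w\|\leq\|y\|/\epsilon$ and $\|(z-T)w-y\|\leq\|y\|/2$. By iteration, $z-T$ is surjective.
\end{proof}

\subsection{The characterization}

\begin{theorem}\label{thm:dyn}
\begin{enumerate}
\item $T$ is generalized hyperbolic iff $T-z$ is right invertible for all $z\in\T$ and there is a norm continuous family of isomorphisms from a fixed Banach space onto $\Ker(T-z)$, $z\in\T$.
\item On $\ell^p$, $1\leq p<\infty$, on $c_0$ and on Hilbert spaces, the second condition in (1) follows from the first.
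\item On $\ell^1$ and on Hilbert spaces, generalized hyperbolicity, the shadowing property and strong structural stability are all equivalent to the surjectivity of $T-z$ for all $z\in\T$.
\item On $L^p(0,1)$, $1<p<\infty$, $p\neq2$, there is a strongly structurally stable operator with the shadowing property which is not generalized hyperbolic.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) follows from Prop.~\ref{prop:gh} and Thm.~\ref{thm:main} with $K=\T$, since right invertible elements have zero cokernel.

(2) follows from Cor.~\ref{cor:lp} and Thm.~\ref{thm:main}, since $\T$ is connected.

(3): On these spaces every bounded surjection is right invertible. So it suffices to combine (1), (2) and Prop.~\ref{prop:stab}.

(4): Let $T_1$ be the operator of Thm.~\ref{thm:Lp} for the conjugate exponent, and let $T$ be its transpose. Then $T-z$ is right invertible for $z\in\T$, so Prop.~\ref{prop:stab} (1) applies. If $T$ were generalized hyperbolic, it would have a right resolvent on $\T$. By reflexivity of $L^p$, its transpose would be a left resolvent of $T_1$ on $\T$, which does not exist.
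\end{proof}

\end{document}
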